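# Minimal infinite submodule-closed subcategories: a short proof.

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 16G10, 16G60. Secondary 16D90, 16G70.

> **Abstract.** Ringel has shown that, over an artin algebra, every submodule-closed subcategory with infinitely many indecomposable modules contains a minimal such subcategory. His proof uses the Gabriel-Roiter measure, and a later proof by Krause and Prest uses the Ziegler spectrum. We give a short proof which needs only the usual duality, the snake lemma and Zorn's lemma. It reduces the theorem to the ascending chain condition for a single module of finite length. We also give a short proof of Ringel's description of the minimal subcategories.

Throughout, $\Lambda$ is an artin algebra over a commutative artinian ring $k$. Modules are left $\Lambda$-modules of finite length, unless we say otherwise, and $\operatorname{mod}\Lambda$ is the category which they form. By a *subcategory* we mean a full subcategory of $\operatorname{mod}\Lambda$ which is closed under finite direct sums, direct summands and isomorphisms. The smallest subcategory containing a module $G$ is denoted by $\operatorname{add} G$. The subcategories of this form are those with only finitely many indecomposables up to isomorphism. They are called *finite*, and all others are called *infinite*.

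A subcategory is *submodule-closed* if it contains all submodules of its modules. As in [R2], a *minimal* subcategory is a minimal element, with respect to inclusion, among the infinite submodule-closed subcategories. Our purpose is to give an elementary proof of the main result of [R2].

**Theorem 1 (Ringel).** *If $\mathcal C$ is an infinite submodule-closed subcategory of $\operatorname{mod}\Lambda$, then there is a minimal subcategory $\mathcal C'\subseteq\mathcal C$.*

The same method yields the second theorem of [R2]. For a module $M$ of arbitrary length, let $\mathcal S_M$ be the subcategory of those modules of finite length which embed into a product of copies of $M$.

**Theorem 2 (Ringel).** *A minimal subcategory $\mathcal C$ has the following properties.*

(a) *Up to isomorphism, $\mathcal C$ has only finitely many modules of each length.*

(b) *Every module in $\mathcal C$ embeds into an indecomposable module in $\mathcal C$.*

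(c) *We have $\mathcal C=\mathcal S_M$ for an indecomposable module $M$ which is the union of a strictly increasing chain $U_1\subset U_2\subset\cdots$ of indecomposable modules in $\mathcal C$.*

We know of two earlier proofs of Theorem 1. Ringel [R2] carries over to $\mathcal C$ his theorem on the take-off part of a module category [R1]. He then shrinks $\mathcal C$ one Gabriel-Roiter measure at a time, and uses a length bound for Gabriel-Roiter inclusions to see that the result is still infinite.

Krause and Prest [KP] deduce Theorem 1, by Zorn's lemma, from a compactness statement: if an intersection of submodule-closed subcategories is finite, then it is already the intersection of finitely many of them. To prove this, they pass to definable subcategories and their indecomposable pure-injective modules. They use that the Ziegler spectrum is quasi-compact and that its points of finite length are isolated. Krause [K2] has noted that this proof adapts to certain length categories.

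We keep the reduction of Krause and Prest, but prove the compactness statement inside $\operatorname{mod}\Lambda$. Suppose that a chain of submodule-closed subcategories has intersection $\operatorname{add}G$, and consider the module $T=\Lambda\oplus\operatorname{Tr}DG$. It has a largest factor module in each member of the chain. Since $T$ has finite length, these factor modules become constant. We show that at this point the chain itself has become constant. This observation is the contribution of the present note. Its ingredients are classical: the largest factor modules are the usual left approximations (see [AS], or the proof of [KP, Proposition 2.2]), and the required property of $T$ is a special case of Auslander's defect formula [ARS, IV.4]. Both are proved below. Neither almost split maps nor the Harada-Sai lemma are used.

Section 2 contains the complete proof of Theorem 1, and section 3 that of Theorem 2. Section 4 gives two examples concerning the hypotheses.

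## 2. Proof of Theorem 1.

Let $D=\operatorname{Hom}_k(-,E)$ be the usual duality, where $E$ is the injective envelope of $k/\operatorname{rad}k$. It is exact, and $DDG\cong G$ for every module $G$. Thus adjunction gives an isomorphism
$$D(DG\otimes_\Lambda Z)\cong\operatorname{Hom}(Z,G)$$
which is natural in $Z$. The next lemma is the part of the defect formula that we need. The argument is the standard one; compare [ARS, IV.4] and [K1].

**Lemma.** *For every module $G$ there is a module $T$ with the following property. If $p\colon Y\to X$ is a map with kernel in $\operatorname{add}G$, and every map $T\to X$ factors through $p$, then $p$ is a split epimorphism.*

We call such a module $T$ a *test module* for $G$.

Proof. Choose a presentation $\Lambda^a\to\Lambda^b\to DG\to0$ of the right module $DG$, given by a $b\times a$ matrix $(\lambda_{rs})$. Let $T'$ be the left module with generators $t_1,\dots,t_a$ and relations $\sum_s\lambda_{rs}t_s=0$ for $1\le r\le b$. For every module $Z$, the matrix defines a $k$-linear map $Z^a\to Z^b$, and we have an exact sequence
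$$0\to\operatorname{Hom}(T',Z)\to Z^a\to Z^b\to DG\otimes_\Lambda Z\to0$$
which is natural in $Z$. Put $T=\Lambda\oplus T'$.

Let $p$ be as in the statement, with kernel $K$. Since all maps $\Lambda\to X$ factor through $p$, the sequence $0\to K\to Y\to X\to0$ is exact. The snake lemma, applied to the maps $Z^a\to Z^b$ for $Z=K,Y,X$, gives an exact sequence
$$\operatorname{Hom}(T',Y)\to\operatorname{Hom}(T',X)\to DG\otimes_\Lambda K\to DG\otimes_\Lambda Y.$$
The first map is surjective by assumption, so the last map is injective. Applying $D$, we see that every map $K\to G$ extends to $Y$. The same then holds for maps from $K$ to any module in $\operatorname{add}G$, and in particular for the identity map of $K$. Thus $0\to K\to Y\to X\to0$ splits. $\square$

Call a non-empty family of subcategories *directed* if the intersection of any two members contains a member. Non-empty chains are directed, and so are the finite intersections formed from any family. Hence the following is a reformulation of [KP, Theorem 4.1].

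**Proposition.** *Let $(\mathcal C_i)_i$ be a directed family of submodule-closed subcategories. If $\mathcal F=\bigcap_i\mathcal C_i$ is finite, then $\mathcal F=\mathcal C_i$ for some $i$.*

Proof. Write $\mathcal F=\operatorname{add}G$, and let $T$ be a test module for $G$. For each $i$, choose a submodule $T_i\subseteq T$ of least length such that $T/T_i\in\mathcal C_i$. Then
$$\text{every map } f\colon T\to X \text{ with } X\in\mathcal C_i \text{ vanishes on } T_i. \tag{$*$}$$
Indeed, $T/(T_i\cap\operatorname{Ker}f)$ embeds into $T/T_i\oplus X$, so it lies in $\mathcal C_i$, and therefore $T_i\cap\operatorname{Ker}f=T_i$. In particular, $\mathcal C_l\subseteq\mathcal C_i$ implies $T_i\subseteq T_l$.

Now fix $i$ such that the length of $T_i$ is maximal, and let $\pi\colon T\to\overline T=T/T_i$ be the projection. Given any $j$, choose $\mathcal C_l\subseteq\mathcal C_i\cap\mathcal C_j$. Then $T_l=T_i$, so $\overline T\in\mathcal C_l\subseteq\mathcal C_j$. This shows that $\overline T\in\mathcal F$.

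Let $X\in\mathcal C_i$. The $k$-module $\operatorname{Hom}(T,X)$ is finitely generated, and by $(*)$ it has generators of the form $g_1\pi,\dots,g_n\pi$. Thus every map $T\to X$ factors through
$$p=(g_1,\dots,g_n)\colon\overline T^{\,n}\to X.$$
Since $\mathcal F$ is submodule-closed, the kernel of $p$ lies in $\mathcal F=\operatorname{add}G$. By the Lemma, $X$ is isomorphic to a direct summand of $\overline T^{\,n}$, so $X\in\mathcal F$. Hence $\mathcal C_i=\mathcal F$. $\square$

Proof of Theorem 1. By the Proposition, the intersection of a non-empty chain of infinite submodule-closed subcategories of $\mathcal C$ is again infinite, and it is clearly submodule-closed. Zorn's lemma provides a minimal one. $\square$

## 3. Proof of Theorem 2.

Let $\mathcal C$ be a minimal subcategory. We call a non-zero module $U\in\mathcal C$ *$\mathcal C$-uniform* if every monomorphism $U\to Y_1\oplus\dots\oplus Y_n$ with all $Y_s\in\mathcal C$ has an injective component $U\to Y_s$. Such a module is indecomposable, and the simple modules in $\mathcal C$ are examples.

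In universal algebra this property is known as relative subdirect irreducibility, and assertion (1) is an easy analogue of Birkhoff's subdirect decomposition [B]. Here the $\mathcal C$-uniform modules take over the role which Gabriel-Roiter filtrations play in [R1, R2].

(1) *Every module $X\in\mathcal C$ embeds into a finite direct sum of $\mathcal C$-uniform modules.*

Proof. If $X$ is neither zero nor $\mathcal C$-uniform, there is a monomorphism $X\to\bigoplus_sY_s$ with all $Y_s\in\mathcal C$ and with no injective component. Then $X$ embeds into the direct sum of the images of the components. These images lie in $\mathcal C$ and are shorter than $X$, so induction applies. $\square$

(2) *Let $U$ be $\mathcal C$-uniform. The modules in $\mathcal C$ into which $U$ does not embed form a finite subcategory $\mathcal F_U$.*

Proof. This class is closed under submodules. It is closed under finite direct sums because $U$ is $\mathcal C$-uniform. It does not contain $U$, so it is finite by the minimality of $\mathcal C$. $\square$

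(3) *Every $\mathcal C$-uniform module $U$ embeds into a $\mathcal C$-uniform module of greater length.*

Proof. Since $\mathcal C$ is infinite, (2) gives an embedding of $U$ into an indecomposable module $Y\in\mathcal C$ with $Y\not\cong U$. By (1), we can embed $Y$ into a finite direct sum of $\mathcal C$-uniform modules $V_s$. One of the compositions $U\to Y\to V_s$ is injective. It is not bijective, since otherwise $U$ would be a direct summand of $Y$. $\square$

Starting with a simple module in $\mathcal C$, we obtain from (3) a strictly increasing chain
$$U_1\subset U_2\subset U_3\subset\cdots$$
of $\mathcal C$-uniform modules. Let $M$ be its union, a module of infinite length. Every finite length submodule of $M$ is contained in some $U_i$ and therefore lies in $\mathcal C$.

Proof of (a). The module $U=U_{d+1}$ has length greater than $d$. Hence all modules of length $d$ in $\mathcal C$ lie in the finite subcategory $\mathcal F_U$. Each is a direct sum of at most $d$ indecomposables from $\mathcal F_U$, which leaves only finitely many possibilities. $\square$

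Proof of (c). A module in $\mathcal S_M$ has finite length, so it embeds into a finite power $M^n$, and hence into some $U_i^n$. Thus $\mathcal S_M\subseteq\mathcal C$. Since $\mathcal S_M$ is submodule-closed and contains all the $U_i$, minimality gives $\mathcal S_M=\mathcal C$.

The argument for indecomposability is modelled on [R1]. Suppose that $M=A\oplus B$ with $A$ and $B$ non-zero. For large $i$, both $U_i\cap A$ and $U_i\cap B$ are non-zero. The two projections embed $U_i$ into the direct sum of its images in $A$ and in $B$. These images lie in $\mathcal C$, and neither component is injective. This is impossible, since $U_i$ is $\mathcal C$-uniform. $\square$

For (b) we follow the plan of [R2, section 3], which is to find new embeddings inside a submodule of $M$ of finite colength. A test module replaces the result on modules of finite type which is quoted there.

(4) *Let $X\subseteq M$ be a submodule of finite length, and let $U$ be $\mathcal C$-uniform. Then $X\oplus U$ embeds into $M$.*

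Proof. The injective envelope $I$ of $X$ has finite length, and the inclusion $X\to I$ extends to a map $\varphi\colon M\to I$. Its kernel $N$ satisfies $N\cap X=0$, so it suffices to embed $U$ into $N$. Suppose that this is impossible. Then all the modules $N_i=N\cap U_i$ lie in $\mathcal F_U$. Write $\mathcal F_U=\operatorname{add}G$, and let $T$ be a test module for $G$.

The sets $H_i=\{\varphi f\mid f\colon T\to U_i\}$ form an ascending chain of $k$-submodules of $\operatorname{Hom}(T,I)$. Hence there is an index $i$ with $H_j=H_i$ for all $j>i$. By (2), we may choose $j>i$ with $U_j\notin\mathcal F_U$. Consider the map
$$p\colon U_i\oplus N_j\to U_j,\qquad (x,y)\mapsto x+y.$$
Its kernel is isomorphic to $N_i$ and so lies in $\operatorname{add}G$. For every $f\colon T\to U_j$ there is a map $f'\colon T\to U_i$ with $\varphi f=\varphi f'$. Then $f-f'$ maps into $N_j$, so $f$ factors through $p$.

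By the Lemma, $p$ is a split epimorphism. By the Krull-Remak-Schmidt theorem, the indecomposable module $U_j$ is isomorphic to a direct summand of $U_i$ or of $N_j$. The first is impossible because $U_j$ is longer than $U_i$, and the second because $U_j\notin\mathcal F_U$. $\square$

Proof of (b). By (4) and induction, every finite direct sum of $\mathcal C$-uniform modules embeds into $M$. By (1), so does every module in $\mathcal C$. Its image is contained in one of the indecomposable modules $U_i$. $\square$

The proof gives slightly more than (b).

**Corollary.** *An infinite submodule-closed subcategory $\mathcal C$ is minimal if and only if each module in $\mathcal C$ embeds into all but finitely many indecomposables of $\mathcal C$, counted up to isomorphism.*

Proof. If $\mathcal C$ is minimal, each of its modules embeds into some $U_i$, and we apply (2) to $U_i$. Conversely, assume the condition and let $X\in\mathcal C$. Any infinite submodule-closed subcategory of $\mathcal C$ contains a module into which $X$ embeds, and therefore contains $X$. $\square$

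## 4. Examples.

**Example 1.** *The Proposition fails if the intersection is not assumed to be finite.*

Let $\Lambda$ be the Kronecker algebra over an infinite field, and let $R_1,R_2,\dots$ be pairwise non-isomorphic indecomposable modules of length $2$. Let $\mathcal C_i$ consist of the submodules of finite direct sums of modules $R_j$ with $j\ge i$. Since $\operatorname{Hom}(R_i,R_j)=0$ for $i\ne j$, we have $R_i\notin\mathcal C_{i+1}$. Thus the chain $\mathcal C_1\supset\mathcal C_2\supset\cdots$ is strictly decreasing, and its intersection is not one of its members. The Proposition shows that this intersection is infinite, although it contains none of the modules $R_j$.

**Example 2.** *Theorem 1 does not hold in every length category.*

Consider the category of finite abelian groups, and let $\mathcal C$ consist of the semisimple ones. The infinite submodule-closed subcategories of $\mathcal C$ correspond to the infinite sets of primes, so none of them is minimal. What is missing here is the test module, already for $G=0$. Given a finite abelian group $T$ and a prime $q$ not dividing its order, every map $T\to\mathbb Z/q$ factors through $0\to\mathbb Z/q$, which is not an epimorphism.
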